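\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Rev}{\mathrm{Rev}}

\begin{document}

\title{Fragility: A Necessary and Sufficient Measure of Complementarity\\ for Welfare Maximization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Several hierarchies of set functions give sufficient conditions for complementarity to be harmless in combinatorial auctions. We give a condition that is also necessary. The \emph{fragility} $\kappa$ of a valuation measures how much of a bundle's value survives when one of several disjoint parts is removed. Bounded supermodular degree, supermodular width, superadditive width, MPH level or hypergraph rank each implies bounded fragility.

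For every class of valuations closed under scaling, deleting and merging items, we prove that the integrality gap of the configuration LP lies between $\kappa/4$ and $O(\kappa\log^2\kappa)$. The upper bound is attained by a polynomial-time demand-query algorithm. It is also attained at every Bayes--Nash equilibrium of a simple auction, which sells the items at first price to a random subset of the bidders. If the class is closed under sums and maxima as well, then every protocol with subexponential communication, and every auction with bids of subexponential length, loses a factor $\Omega(\kappa/\log\kappa)$. The optimal prophet inequality for the class is polynomially related to $\kappa$. Thus, for such classes, constant-factor guarantees exist either for LP rounding, communication, simple auctions and online allocation all at once, or for none of them.
\end{abstract}

\section{Introduction}

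Let $X$ be a set of $m$ items. A \emph{valuation} is a monotone function $f:2^X\to\mathbb{R}_{\ge0}$ with $f(\emptyset)=0$, and $f(S|T)$ denotes $f(S\cup T)-f(T)$. In welfare maximization, $n$ agents have valuations $f_1,\dots,f_n$, and the goal is to find disjoint bundles $S_1,\dots,S_n$ maximizing $\sum_i f_i(S_i)$.

For subadditive valuations the problem is benign in every standard model. The configuration LP can be rounded with a loss of $2$ \cite{Feige}, simultaneous first-price auctions have a constant Price of Anarchy (PoA) \cite{FFGL}, and there is a constant-factor prophet inequality \cite{CC}. For general valuations, all of these guarantees fail.

The territory in between has been described by measures of complementarity: the supermodular degree (SD) \cite{FI}, the Maximum over Positive Hypergraphs (MPH) level \cite{MPH}, and the supermodular and superadditive widths (SMW and SAW) of Chen, Teng and Zhang \cite{CTZ}. A low level in any of these hierarchies implies some approximation guarantees. A high level implies nothing: there are subadditive functions of MPH level $m/2$, and MPH-$2$ functions with both widths $m-1$ \cite{CTZ}. Because the hierarchies diverge, it has been suggested that each application may need its own measure \cite{Eden,CTZ}. We study the following question.

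\begin{quote}
\emph{Is there one kind of witness to complementarity whose absence makes welfare approximable, and whose presence makes it inapproximable?}
\end{quote}

We show that there is, under natural closure conditions on the class of valuations.

\subsection{Witnesses to Complementarity: Disjoint Parts of a Bundle}

The earlier witnesses are sets of individual items. Ours is a bundle together with disjoint parts of it, of arbitrary sizes, each of which the bundle needs in order to keep its value.

\begin{definition}[Fragility]
For a valuation $f$, a bundle $A$, and pairwise disjoint (possibly empty) parts $P_1,\dots,P_h\subseteq A$, let
\[
\Phi_f(A;P_1,\dots,P_h)=\sum_{i=1}^{h}\frac{f(A\setminus P_i)}{i(i+1)}+\frac{f(A)}{h+1}.
\]
The \emph{fragility} $\kappa(f)$ is the supremum of $f(A)/\Phi_f(A;P_1,\dots,P_h)$ over all such choices with $f(A)>0$. The zero valuation is assigned fragility $2$. For a class $\cF$, let $\kappa(\cF)=\sup_{f\in\cF}\kappa(f)$.
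\end{definition}

In words, draw an index $i\ge1$ with probability $1/(i(i+1))$ and remove $P_i$, removing nothing if $i>h$. Then $\Phi$ is the expected remaining value. A bidder who is single-minded for $k$ items has fragility $k+1$, and always $2\le\kappa(f)\le m+1$.

A cruder count is sometimes convenient. Let $\beta(f)$ be the largest number of pairwise disjoint parts $P$ of one bundle $A$ that each satisfy $f(A\setminus P)<f(A)/2$.

A converse theorem needs some closure condition on the class. For example, valuations that depend only on $|S|$ have unbounded fragility, yet their integrality gap is at most $2$ by the usual knapsack argument. The condition we use says that an item may itself be a package of goods, or be worthless. Throughout, a class may contain valuations over any finite ground sets.

\begin{definition}[Minor]
A valuation $g$ over $X'$ is a \emph{minor} of a valuation $f$ over $X$ if there are $c>0$ and pairwise disjoint (possibly empty) sets $Q_j\subseteq X$, for $j\in X'$, such that $g(S)=c\cdot f(\bigcup_{j\in S}Q_j)$. A class is \emph{minor-closed} if it contains all minors of its members. It is \emph{fully closed} if it is also closed under pointwise maxima, and under sums of valuations that depend on disjoint sets of items.
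\end{definition}

Submodular valuations are minor-closed. The XOS, subadditive and MPH-$k$ classes are fully closed.

\subsection{Our Results and Related Work}

\subsubsection{Characterization: Fragility Determines Approximability}

\begin{theorem}[Main Theorem]\label{thm:main}
Let $\cF$ be a minor-closed class and $\kappa=\kappa(\cF)$.
\begin{enumerate}
\item \emph{Rounding.} The integrality gap of the configuration LP over $\cF$ is at least $\kappa/4$. An $O(\kappa\log^2\kappa)$-approximation to the LP value can be computed in expected polynomial time with demand queries.
\item \emph{Communication.} If $\cF$ is fully closed, every randomized protocol with $2^{o(m)}$ bits of communication has approximation ratio $\Omega(\kappa/\log\kappa)$.
\item \emph{Simple auctions.} First-price item auctions among a random subset of the bidders have Bayes--Nash PoA $O(\kappa\log^2\kappa)$. If $\cF$ is fully closed, every auction with $2^{o(m)}$-bit bids has PoA $\Omega(\kappa/\log\kappa)$ for approximate Nash equilibria.
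\item \emph{Online allocation.} The best prophet inequality for $\cF$ has ratio $O(\kappa^2\log^4\kappa)$ and $\Omega((\kappa/\log\kappa)^{1/3})$.
\end{enumerate}
The upper bounds need no closure assumption. When $\kappa=\infty$, the lower bounds mean that no constant ratio is possible.
\end{theorem}

The implied constants are absolute, and none of the ratios depends on $m$ or $n$. For every fully closed class, the theorem determines the optimal ratio in the first three models up to a polylogarithm \emph{of that ratio}. In particular, the configuration LP is nearly optimal among all subexponential protocols, and one auction format is nearly optimal among all simple auctions. Taking $\kappa$ finite or infinite gives a dichotomy.

\begin{corollary}[Dichotomy]
If a fully closed class has finite fragility, then it admits constant-factor guarantees in all four models of Theorem~\ref{thm:main}. Otherwise it admits a constant-factor guarantee in none of them.
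\end{corollary}

\subsubsection{Expressiveness: One Hierarchy Containing the Others}

\begin{theorem}\label{thm:express}
For every $K\ge2$, the class $\{f:\kappa(f)\le K\}$ is fully closed. Moreover, the bounds in Table~\ref{tab:classes} hold.
\end{theorem}

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|}
\hline
Class & $\kappa(f)\le$ & $\beta(f)\le$\\ \hline
subadditive & $2$ & $1$\\
MPH-$k$ & $k+1$ & $2k$\\
supermodular width or degree at most $d$ & $d+2$ & $2d+2$\\
superadditive width at most $d$ & $d+2$ & $d+1$\\
hypergraph rank at most $k$, with weights of any sign & $k^2+1$ & $2k^2$\\
aggregates of $k$ subadditive valuations & $2k+2$ & $k$\\ \hline
\end{tabular}
\caption{Fragility of some classes of valuations.}
\label{tab:classes}
\end{table}

The values $2$, $k+1$ and $d+2$ in the first three rows equal the approximation ratios obtained for those classes, by different algorithms, in \cite{Feige,MPH,FI,CTZ}.

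In the last row, an \emph{aggregate} is a valuation $\varphi(g_1(S),\dots,g_k(S))$ with subadditive $g_1,\dots,g_k$. Here $\varphi\ge0$ is nondecreasing and satisfies $\varphi(0)=0$ and $\varphi(y/2)\ge\varphi(y)/2$. This includes the Leontief, Cobb--Douglas and CES forms with constant returns to scale, which are the standard economic models of complementary inputs.

\subsubsection{Usefulness: Guarantees for Specific Classes}

When $\beta$ is bounded, the logarithms disappear.

\begin{theorem}\label{thm:beta}
If every valuation has $\beta(f)\le\beta$, then the rounding and auction ratios in Theorem~\ref{thm:main} can be replaced by $O(\beta)$, and the prophet ratio by $O(\beta^2)$.
\end{theorem}

This gives an $O(d)$-approximation with demand queries for superadditive width $d$. Whether that hierarchy supports any welfare approximation was left open in \cite{CTZ}, and value queries cannot suffice even for $d=0$ \cite{MSV}. It gives an $O(k^2)$-approximation for all monotone valuations of rank $k$, without resolving their relation to MPH, a question raised in \cite{MPH}. It also gives an $O(k)$-approximation for aggregates. Already for $k=2$, aggregates lie in no bounded level of the four earlier hierarchies (Proposition~\ref{prop:aggregate}).

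\subsubsection{Other Related Work}

\subsubsection*{\sc Upper Bounds}
Our algorithms build on three symmetry arguments for subadditive valuations. These are Feige's oblivious rounding along a locally tree-like graph \cite{Feige}, the device of bidding a sample of the prices due to Feldman, Fu, Gravin and Lucier \cite{FFGL}, and the random scores and thresholds of Correa and Cristi \cite{CC}. Efficient versions of the last result have appeared recently \cite{MNP,Quarter}. We claim nothing new for subadditive valuations. What the characterization requires is a way to realize the losses of an agent \emph{at all levels of contention simultaneously} as disjoint parts of its bundle (Lemma~\ref{lem:split}).

\subsubsection*{\sc Lower Bounds}
The reduction from set disjointness follows Nisan \cite{Nisan}. The passage from communication to equilibria is Roughgarden's theorem \cite{Rough}. The online instance adapts a construction of Kleinberg and Weinberg \cite{KW}. The aim of proving one relaxation near-optimal for every class is modeled on Raghavendra's theorem for constraint satisfaction \cite{Rag}.

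\subsubsection*{\sc Other Measures}
Balanced prices \cite{DFKL} are a general sufficient condition for posted-price guarantees. They are related to inequality \eqref{eq:total} below. The $q$-partitioning hierarchy \cite{BW} refines the range between XOS and subadditive valuations. The count $\beta$ is a real-valued analogue of block sensitivity, and our bound for rank $k$ uses the polynomial argument of Nisan and Szegedy \cite{NS}.

\section{Expressiveness of the Fragility Hierarchy}

\subsection{Fragility vs Earlier Measures}

We recall the definitions. Every valuation has a unique expansion $f(S)=\sum_{T\subseteq S}w_T$, and its \emph{rank} is the largest $|T|$ with $w_T\ne0$. A valuation is MPH-$k$ if it is a maximum of valuations of rank at most $k$ with nonnegative weights. For the two widths we use the characterizations in \cite[Theorems 1 and 2]{CTZ}:
\begin{itemize}
\item $f$ has supermodular width at most $d$ if and only if, whenever $Q\subseteq C$ and $v\notin C$, some $U\subseteq C$ with $|U|\le d$ satisfies $f(v|C)\le f(v|Q\cup U)$.
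\item $f$ has superadditive width at most $d$ if and only if, whenever $P\cap C=\emptyset$, some $U\subseteq C$ with $|U|\le d$ satisfies $f(P|C)\le f(P|U)$.
\end{itemize}
Supermodular width never exceeds supermodular degree \cite[Theorem 3]{CTZ}.

\begin{proof}[Proof of Theorem~\ref{thm:express}]
A bundle and parts for a minor of $f$ correspond to a bundle and parts for $f$ with the same ratio. The quantity $\Phi_f$ is linear and monotone in $f$, so the inequality $\Phi_f\ge f(A)/K$ is preserved by sums and maxima. This proves the closure statement.

For the table, fix $A$ and disjoint parts $P_i$, and scale so that $f(A)=1$. Let $r_i=f(A\setminus P_i)$, with $r_i=1$ for $i>h$. Then $\Phi=\sum_{i\ge1}r_i/(i(i+1))$. The weights $1/(i(i+1))$ decrease, and those outside any set of $k$ indices sum to at least $1/(k+1)$. Hence the inequality
\begin{equation}\label{eq:total}
\sum_i(1-r_i)\le k
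\end{equation}
for an integer $k$ implies that $\Phi\ge1/(k+1)$, and that at most $2k$ indices have $r_i<1/2$. We verify \eqref{eq:total} for three of the classes.

\emph{MPH-$k$.} Take a valuation in the maximum that agrees with $f$ at $A$. Each of its hyperedges meets at most $k$ parts, which gives \eqref{eq:total}.

\emph{Supermodular width $d$.} We use the batched greedy procedure of \cite{FI,CTZ}. Partition $A$ into batches $B_1,B_2,\dots$, where $B_t$ maximizes $w_t=f(B_t|Q_t)$ among nonempty sets of at most $d+1$ remaining items, and $Q_t=B_1\cup\dots\cup B_{t-1}$. Give each item of $B_t$ the price $w_t$. Since $\sum_t w_t=1$, the prices sum to at most $d+1$.

Delete the items of $P_i$ from $A$ one at a time, later batches first. When $v\in B_t$ is deleted, the remaining set $C$ contains $Q_t$. So for some $U\subseteq C$ with $|U|\le d$,
\[
f(v|C)\le f(v|Q_t\cup U)\le f(U\cup\{v\}|Q_t)\le w_t .
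\]
Thus $1-r_i$ is at most the price of $P_i$, and \eqref{eq:total} holds with $k=d+1$.

\emph{Rank $k$.} Let $G(p)$ be the expected value of $A$ after each part is deleted independently with probability $1-p$. Then $G$ is a polynomial of degree at most $k$ mapping $[0,1]$ into $[0,1]$. Markov's inequality for polynomials gives $\sum_i(1-r_i)=G'(1)\le k^2$.

\emph{Superadditive width $d$, including the subadditive case $d=0$.} For each $i$ there is $U\subseteq A\setminus P_i$ with $|U|\le d$ such that $1-r_i=f(P_i|A\setminus P_i)\le f(P_i\cup U)$. The set $P_i\cup U$ meets at most $d$ other parts. So $r_j\ge1-r_i$ for all $j$ outside a set of at most $d+1$ indices that contains $i$. This gives $\beta(f)\le d+1$. Taking $i=1$ also gives
\[
\Phi\ge\frac{r_1}{2}+\frac{1-r_1}{d+2}\ge\frac1{d+2}.
\]

\emph{Aggregates.} For each subadditive $g_\ell$, at most one part satisfies $g_\ell(A\setminus P_i)<g_\ell(A)/2$. So all but $k$ indices have $r_i\ge1/2$, and $\Phi\ge1/(2k+2)$.
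\end{proof}

\begin{proposition}\label{prop:aggregate}
Aggregates of two subadditive valuations have unbounded supermodular degree, supermodular width, superadditive width and MPH level.
\end{proposition}
\begin{proof}
Split $X$ into halves $L$ and $R$, and let $f(S)=\min\{|S\cap L|,|S\cap R|\}$. For $v\in L$ and every proper subset $U$ of $R$, we have $f(v|X\setminus\{v\})=1$ and $f(v|(L\setminus\{v\})\cup U)=0$. We also have $f(L|R)>f(L|U)$. So both widths are at least $m/2$. Subadditive valuations are themselves aggregates, and they can have MPH level $m/2$ \cite{MPH}.
\end{proof}

\subsection{Good Weights and Hard Minors}

All our upper bounds use low fragility through the following notion. Let $H_k=\sum_{a=1}^k1/a$.

\begin{definition}[Good Weights]
A probability vector $\pi=(\pi_1,\dots,\pi_k)$, with $k\ge2$, is \emph{$\lambda$-good} for $f$ if every bundle $A$ and all pairwise disjoint $P_1,\dots,P_k\subseteq A$ satisfy
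\[
\sum_{a=1}^k\pi_a^2\,f(A\setminus P_a)\ge\lambda f(A).
\]
\end{definition}

\begin{lemma}\label{lem:good}
\emph{(a)} If $\kappa(f)\le\kappa$ and $k=\lceil2\kappa\rceil$, then $\pi_a=1/(aH_k)$ is $\lambda$-good with $\lambda=1/(2\kappa H_k^2)$.

\emph{(b)} If $\beta(f)\le\beta$ for an integer $\beta\ge1$, then the uniform vector on $2\beta$ indices is $1/(8\beta)$-good.
\end{lemma}
\begin{proof}
For (a), the definition of fragility gives
\begin{equation}\label{eq:head}
\sum_{a=1}^k\frac{f(A\setminus P_a)}{a(a+1)}\ge\Big(\frac1\kappa-\frac1{k+1}\Big)f(A)\ge\frac{f(A)}{2\kappa},
\end{equation}
and $\pi_a^2\ge H_k^{-2}/(a(a+1))$. For (b), at least $\beta$ of the $2\beta$ terms are at least $f(A)/(8\beta^2)$.
\end{proof}

All our lower bounds use high fragility through the next lemma. A \emph{copy} of a valuation $g$ over $[h]$ is obtained by placing its items, in order, on $h$ distinct items of another ground set. Every copy is a minor of $g$.

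\begin{lemma}[Hard Minor]\label{lem:hard}
If $\cF$ is minor-closed and $0<K<\kappa(\cF)$, then $\cF$ contains a valuation $g$ over some $[h]$ with $g([h])=1$ and the following properties. Put $r_0=0$, $r_i=g([h]\setminus\{i\})$ for $i\in[h]$, $r_{h+1}=1$, and $\Delta_i=r_{i+1}-r_i$.
\begin{enumerate}
\item[(a)] All $\Delta_i\ge0$, and $\sum_{i=0}^h\Delta_i/(i+1)\le1/K$. In particular, $r_i\le i/K$ for $i\le h+1$.
\item[(b)] Suppose that every agent has a copy of $g$, and that an allocation gives $N_i$ agents all of their first $i$ items. Then its welfare is at most $\sum_{i=0}^h\Delta_iN_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $f\in\cF$, $A$ and $P_1,\dots,P_h$ with $\Phi<f(A)/K$. Add the items of $A$ that lie in no part to $P_1$, and then sort the parts by increasing $f(A\setminus P_i)$. Neither step increases $\Phi$. Let $g(I)=f(\bigcup_{i\in I}P_i)/f(A)$. Summation by parts gives $\Phi/f(A)=\sum_{i=0}^h\Delta_i/(i+1)$. Also $r_i=\sum_{s<i}\Delta_s\le i\sum_s\Delta_s/(s+1)$. This proves (a).

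For (b), consider an agent whose first missing item is its $i$-th, with $i=h+1$ if none is missing. Its value is at most $r_i=\sum_{s<i}\Delta_s$, and it is counted in $N_0,\dots,N_{i-1}$.
\end{proof}

\section{Approximation Guarantees for Welfare Maximization}

\subsection{Background: Plans and Max-Semigroups}

The \emph{configuration LP} maximizes $\sum_{i,S}x_{i,S}f_i(S)$ over $x\ge0$, subject to $\sum_Sx_{i,S}=1$ for every agent $i$ and $\sum_i\sum_{S\ni j}x_{i,S}\le1$ for every item $j$. It can be solved in polynomial time with demand queries \cite{BN}.

A \emph{plan} is a collection of independent random pairs $(f_i,S_i)$, one per agent, with $\sum_i\Pr[j\in S_i]\le1$ for every item $j$. Its \emph{value} is $\sum_i\E f_i(S_i)$. An LP solution is a plan with deterministic valuations.

When the valuations are drawn from independent distributions, there is a plan of value $\E\,\OPT$. Each agent samples fresh valuations for the others, and lets $S_i$ be its own bundle in an optimal allocation, with a fixed tie-breaking rule. We call this the \emph{prophet's plan}.

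For vectors $y,z$ indexed by items, let $\{y>z\}$ be the set of items $j$ with $y(j)>z(j)$. Maxima of vectors are taken coordinatewise.

\begin{definition}
A \emph{max-semigroup} is a family $(Z_t)_{t\ge0}$ of random vectors in $\mathbb{R}_{\ge0}^X$ such that $Z_0=0$ and the maximum of independent copies of $Z_s$ and $Z_t$ is distributed as $Z_{s+t}$.
\end{definition}

\begin{lemma}[Splitting Lemma]\label{lem:split}
Let $(Z_t)$ be a max-semigroup, let $\tau>0$, and let $\pi$ be $\lambda$-good for $f$. For each $a$, let $W_a\sim Z_{\tau\pi_a}$ and $Y_a\sim Z_{\tau(1-\pi_a)}$ be independent. Then for every bundle $S$,
\[
\sum_a\pi_a^2\;\E f\big(S\setminus\{W_a>Y_a\}\big)\ge\lambda f(S).
\]
\end{lemma}
\begin{proof}
Each term depends only on the law of one pair $(W_a,Y_a)$. We may therefore take $W_1,\dots,W_k$ independent and set $Y_a=\max_{c\ne a}W_c$. An item has at most one strict maximizer among $W_1,\dots,W_k$, so the sets $P_a=S\cap\{W_a>Y_a\}$ are pairwise disjoint. Apply the definition of good weights to each outcome and take expectations.
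\end{proof}

\subsection{Rounding with a Random Forest}

To use Lemma~\ref{lem:split}, we need a contention rule in which the competition an agent faces, and the agent's own strength, belong to the same max-semigroup. We obtain it from a branching process.

Fix a plan and let $\nu(S)=\sum_i\Pr[S_i=S]$. Define a random forest $F_t$ whose nodes are labeled by bundles. For each $S$, it has $\mathrm{Poisson}(t\nu(S))$ roots labeled $S$. Every node has $\mathrm{Poisson}(\nu(S)/2)$ children labeled $S$. All these numbers are independent.

A \emph{$j$-path} is a downward path from a root in which every label contains the item $j$. Let $Z_t(j)$ be the largest number of nodes on a $j$-path, or $0$ if there is none.

Since $\sum_{S\ni j}\nu(S)\le1$, the expected number of $j$-paths with $\ell$ nodes is at most $t2^{1-\ell}$. So $Z_t$ is almost surely finite. To sample it, we only need to generate the children of nodes that lie on some $j$-path. There are at most $2tm$ such nodes in expectation, so sampling takes expected polynomial time for $t\le1$. The union of independent copies of $F_s$ and $F_t$ is distributed as $F_{s+t}$, so $(Z_t)$ is a max-semigroup.

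\begin{lemma}\label{lem:dom}
Let $\rho\ge0$ and $0\le s\le1/2$. Suppose that each agent independently becomes active with probability $1-e^{-\rho}$, draws its bundle $S_i$ from the plan, and draws $Y_i\sim Z_s$. Give an active agent the \emph{score} $1+Y_i(j)$ on each item $j\in S_i$, and let all other scores be $0$. Then, for each $i$, the maximum of the score vectors of the other agents can be coupled to be at most a copy of $Z_\rho$ that is independent of all the randomness of agent $i$.
\end{lemma}
\begin{proof}
The roots of $F_\rho$ can be generated by drawing, for each agent $i'$, a $\mathrm{Poisson}(\rho)$ number of independent copies of $S_{i'}$. For $i'\ne i$, declare $i'$ active if it has at least one root, and let $S_{i'}$ be the label of its first root.

Keep each child of that root, together with its descendants, independently with probability $2s$. The kept subtrees form a copy of $F_s$, which we use to define $Y_{i'}$. For $j\in S_{i'}$, attaching the root to a longest $j$-path of this copy shows that $1+Y_{i'}(j)\le Z_\rho(j)$. The construction does not use the randomness of agent $i$.
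\end{proof}

The rounding algorithm takes a plan and a probability vector $\pi$.

\begin{quote}
\textbf{Forest Rounding.}
\begin{enumerate}
\item Draw an index $a$ with probability $\pi_a$, and set $\rho=\pi_a/2$.
\item Generate scores as in Lemma~\ref{lem:dom}, with $s=1/2-\rho$.
\item Give each item to an agent with the highest score on it.
\end{enumerate}
\end{quote}

\begin{theorem}\label{thm:round}
If $\pi$ is $\lambda$-good for all the valuations, then the expected welfare of Forest Rounding is at least $3\lambda/8$ times the value of the plan.
\end{theorem}
\begin{proof}
Condition on $a$, on the pair $(f_i,S_i)$, and on agent $i$ being active. Let $W\sim Z_{\pi_a/2}$ be the vector from Lemma~\ref{lem:dom}. It is independent of $Y_i\sim Z_{(1-\pi_a)/2}$.

If $j\in S_i$ and $W(j)\le Y_i(j)$, then the score $1+Y_i(j)$ is strictly the highest on $j$. So the agent receives at least $S_i\setminus\{W>Y_i\}$.

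The agent is active with probability $1-e^{-\pi_a/2}\ge3\pi_a/8$. Averaging over $a$ and applying Lemma~\ref{lem:split} with $\tau=1/2$, its expected value is at least $(3\lambda/8)f_i(S_i)$. Sum over the agents.
\end{proof}

By Lemma~\ref{lem:good}, the approximation ratio is at most $6\kappa H_{\lceil2\kappa\rceil}^2$, and at most $22\beta$.

\subsection{Lower Bounds}

\begin{theorem}\label{thm:gap}
The integrality gap of the configuration LP over a minor-closed class $\cF$ is at least $\kappa(\cF)/4$.
\end{theorem}
\begin{proof}
Fix $K<\kappa(\cF)$ and take $g$ from Lemma~\ref{lem:hard}. Let $n>h$ be a power of two, and number the agents $0,\dots,n-1$. For each agent $u$ and each $s\in[h]$, the unordered pair $\{u,u\oplus s\}$ is an item, where $\oplus$ is bitwise addition modulo $2$. Agent $u$ has the copy of $g$ whose $s$-th item is $\{u,u\oplus s\}$.

Each item is wanted by two agents. Giving every agent its whole bundle with weight $1/2$ is therefore feasible, and the LP value is at least $n/2$.

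Now fix an allocation and an index $0\le i\le h$, and let $\ell=\lfloor\log_2(i+1)\rfloor$. Two agents that differ only in their last $\ell$ bits share their $s$-th item for some $s\le2^\ell-1\le i$. Hence $N_i\le n/2^\ell\le2n/(i+1)$. By Lemma~\ref{lem:hard}, the welfare is at most $2n/K$. The gap is thus at least $K/4$.
\end{proof}

For fully closed classes, a nearly equal bound holds against all protocols.

\begin{theorem}\label{thm:comm}
Let $\cF$ be fully closed, let $n$ be an integer with $2\le n<\kappa(\cF)$, and put $\alpha=n/(3+4\ln(2n))$. For infinitely many $m$, there is a value $V\le m$ such that distinguishing $\OPT\ge V$ from $\OPT\le V/\alpha$, for $n$ agents with valuations in $\cF$ bounded by $m$, requires $2^{\Omega(m)}$ bits of communication.

This holds for bounded-error randomized protocols, and for nondeterministic protocols that certify $\OPT\le V/\alpha$. The constant in the exponent depends on $n$ and $\cF$.
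\end{theorem}
\begin{proof}
Take $g$ from Lemma~\ref{lem:hard} with $K=n$. For a large integer $B$, the ground set is $[B]\times[h]\times[n]$, viewed as $B$ blocks. So $m=Bhn$. Let $M=\lfloor e^{B/n^3}\rfloor=2^{\Omega(m)}$ and $V=nB$.

For every $t\in[M]$, $b\in[B]$ and $s\in[h]$, draw an independent uniform permutation $\sigma_{t,b,s}$ of $[n]$. Let $f_{u,t}$ be the sum, over the blocks $b$, of the copy of $g$ whose $s$-th item is $(b,s,\sigma_{t,b,s}(u))$. Given an input $I_u\subseteq[M]$, agent $u$ has the valuation $\max_{t\in I_u}f_{u,t}$, which is zero if $I_u$ is empty. All these valuations belong to $\cF$.

If some index $t$ lies in every $I_u$, then the bundles for $t$ are disjoint and $\OPT\ge V$.

Next fix distinct indices $t_1,\dots,t_n$, and consider the profile $(f_{u,t_u})_u$. Its optimal welfare is a sum of $B$ independent block optima, each in $[0,n]$. Within one block, the $s$-th items of the agents are independent and uniform.

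Let $N_i^*$ be the largest number of agents whose sets of first $i$ items in this block are pairwise disjoint. A given set of $r$ agents has distinct $s$-th items with probability at most $e^{-r(r-1)/(2n)}$. So for $i\ge1$,
\[
\Pr[N_i^*\ge r]\le n^r e^{-ir(r-1)/(2n)}\le2^{-r}
\qquad\text{whenever } r\ge1+\frac{2n\ln(2n)}{i}.
\]
It follows that $\E N_i^*\le2+4n\ln(2n)/(i+1)$, and this also holds for $i=0$. By Lemma~\ref{lem:hard} and $\sum_i\Delta_i=1$, each block optimum has expectation at most $2+4\ln(2n)$.

By Hoeffding's inequality, the total exceeds $B(3+4\ln(2n))=V/\alpha$ with probability at most $e^{-2B/n^2}$. There are at most $M^n\le e^{B/n^2}$ tuples of indices. So we can fix the permutations in such a way that no tuple of distinct indices exceeds $V/\alpha$. If the inputs are pairwise disjoint, the maxima of different agents are attained at distinct indices, and hence $\OPT\le V/\alpha$.

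A protocol therefore distinguishes pairwise disjoint inputs from inputs with a common element. With randomization, this takes $\Omega(M/n)$ bits \cite{Gron}.

For nondeterministic protocols we recall the counting argument from \cite{Nisan}. Consider a combinatorial rectangle containing no input with a common element. For every $t$, some agent holds $t$ in none of its inputs in the rectangle. The rectangle thus contains at most $(n-1)^M$ of the $n^M$ ordered partitions of $[M]$. Covering all these partitions takes at least $e^{M/n}$ rectangles, and so $\Omega(M/n)$ bits.
\end{proof}

A protocol with approximation ratio smaller than $\alpha$ solves this promise problem: the agents announce the values of their bundles, and repeat a constant number of times if the protocol is randomized. This proves parts 1 and 2 of Theorem~\ref{thm:main}.

\section{Efficiency of Simple Auctions}

\subsection{First-Price Auctions with Random Admission}

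Utilities are quasilinear. The PoA is the worst ratio of the expected optimal welfare to the expected welfare in equilibrium. The following auction depends only on a probability vector $\pi$.

\begin{quote}
\textbf{Random-Admission Auction.} Every bidder submits a nonnegative bid on each item. The seller then draws an index $a$ with probability $\pi_a$, and admits each bidder independently with probability $q_a=1-e^{-\pi_a}$. Each item goes to its highest admitted bidder, who pays that bid.
\end{quote}

The role of random admission is to make the prices comparable to a max-semigroup.

\begin{theorem}\label{thm:auction}
Suppose that the valuations are drawn independently, have finite expectations, and that $\pi$ is $\lambda$-good for all of them. Then every Bayes--Nash equilibrium of the Random-Admission Auction has expected welfare at least $(\lambda/2)\,\E\,\OPT$.
\end{theorem}
\begin{proof}
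The equilibrium bid vectors are independent. Let $D_i$ be the law of bidder $i$'s vector. Draw $\mathrm{Poisson}(t)$ independent samples from every $D_i$, and let $Z_t$ be the maximum of all the samples, or zero if there are none. This is a max-semigroup. A bidder is admitted with the probability that a $\mathrm{Poisson}(\pi_a)$ variable is positive. So, given $a$, the highest admitted bids of any set of bidders can be coupled to be at most $Z_{\pi_a}$.

We first bound the expected revenue $\Rev$. Fix an item $j$ and a level $y\ge0$. Let $p_i$ be the probability that bidder $i$ bids more than $y$ on $j$, and let $p=\sum_ip_i$. Given $a$, the price of $j$ exceeds $y$ with probability
\[
1-\prod_i(1-q_ap_i)\ \ge\ 1-e^{-q_ap}\ \ge\ q_a(1-e^{-p})\ =\ q_a\Pr[Z_1(j)>y].
\]
Integrate over $y$, sum over $j$, and put $\bar q=\sum_a\pi_aq_a$. We obtain
\begin{equation}\label{eq:rev}
\Rev\ge\bar q\sum_j\E Z_1(j).
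\end{equation}

Now fix $\delta>0$ and consider the following deviation of bidder $i$. It draws $S_i$ from the prophet's plan given its own valuation, and draws an independent $Y\sim Z_1$. It bids $Y(j)+\delta$ on each $j\in S_i$, and zero elsewhere.

Given $a$, if it is admitted then it wins at least $S_i\setminus\{W>Y\}$, where $W\sim Z_{\pi_a}$ is independent of $(f_i,S_i,Y)$. The vector $Y$ stochastically dominates $Z_{1-\pi_a}$, and $q_a\ge\pi_a/2$. By Lemma~\ref{lem:split} with $\tau=1$, the expected value of the deviation is at least $(\lambda/2)\,\E f_i(S_i)$. Its expected payment is at most
\[
\bar q\sum_j\Pr[j\in S_i]\,\E Z_1(j)+\delta m .
\]
By \eqref{eq:rev}, these payments sum over the bidders to at most $\Rev+\delta mn$. The equilibrium utilities therefore sum to at least $(\lambda/2)\,\E\,\OPT-\Rev-\delta mn$. Welfare is total utility plus revenue, so letting $\delta\to0$ completes the proof.
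\end{proof}

By Lemma~\ref{lem:good}, the PoA is at most $4\kappa H_{\lceil2\kappa\rceil}^2$, and at most $16\beta$.

The proof also covers $\varepsilon$-equilibria with bids on a finite grid of mesh $\delta$, at an additive loss of $n(\varepsilon+\delta m)$. It suffices that the top grid point be at least every $f_i(X)$. If $Y$ reaches that point on $S_i$, then the deviation above could not have positive utility, and the bidder bids zero instead.

\subsection{Near-Optimality among Simple Auctions}

We use the following result. As in its source, values and payments are polynomially bounded.

\begin{theorem}[Roughgarden \cite{Rough}]\label{thm:rough}
Suppose that, for a class of valuations, every nondeterministic protocol that accepts all profiles with $\OPT\le V/\alpha$ and no profile with $\OPT\ge V$ uses $2^{\Omega(m)}$ bits. Let $\varepsilon$ be inverse polynomial in $n$ and $m$. Then no auction with $2^{o(m)}$-bit bids has worst-case PoA smaller than $\alpha$ for $\varepsilon$-approximate mixed Nash equilibria over that class.
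\end{theorem}

Theorem~\ref{thm:comm} supplies the hypothesis with $\alpha=n/(3+4\ln(2n))$, for every integer $2\le n<\kappa(\cF)$. Together with Theorem~\ref{thm:auction}, this proves part 3 of Theorem~\ref{thm:main}.

If every bidder is admitted, we get the usual simultaneous first-price auction. It too has bounded PoA whenever the fragility is bounded.

\begin{proposition}\label{prop:sia}
If all valuations have fragility at most $\kappa$, then simultaneous first-price auctions have PoA $O(\kappa^2)$ for coarse correlated equilibria.
\end{proposition}
\begin{proof}
Let $k=\lceil2\kappa\rceil$. By \eqref{eq:head}, among any $k$ disjoint parts of $A$, some part $P$ satisfies $f(A\setminus P)\ge f(A)/(2\kappa)$. So the average of $f(A\setminus P)$ over $2k$ disjoint parts is at least $f(A)/(4\kappa)$.

Let $p$ be the equilibrium vector of highest bids, and let $A_i$ be bidder $i$'s bundle in an optimal allocation. Extending the deviation of \cite{FFGL}, let $i$ bid on $A_i$ slightly above the maximum of $2k-1$ independent samples of $p$. It can lose only items on which the true $p$ is the strict maximum of the $2k$ vectors.

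The $2k$ sets of strict maxima are disjoint and exchangeable. So the deviation has expected value at least $f_i(A_i)/(4\kappa)$. Summing over bidders, the equilibrium utilities total at least $\OPT/(4\kappa)-(2k-1)\Rev$. Since they are nonnegative, the welfare is at least $\OPT/(8k\kappa)$.
\end{proof}

\section{Prophet Inequalities}

Here the valuations are drawn from known independent distributions. Agents arrive one at a time, and each must be given its bundle on arrival. The benchmark is $\E\,\OPT$.

We use the forest built from the prophet's plan. Since later scores are unknown, the algorithm compares each score with a fixed random threshold, as in \cite{CC}.

\begin{quote}
\textbf{Online Forest Rounding.}
\begin{enumerate}
\item Draw indices $a$ and $c$ independently from $\pi$. Set $\sigma=\pi_a/2$ and $\rho=\sigma\pi_c$. Draw a threshold vector $T\sim Z_{\sigma-\rho}$.
\item When agent $i$ arrives, draw $S_i$ given $f_i$, and generate its scores as in Lemma~\ref{lem:dom} with $s=1/2-\sigma$. Give it every remaining item $j$ on which its score exceeds $T(j)$.
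\end{enumerate}
\end{quote}

\begin{theorem}\label{thm:online}
If $\pi$ is $\lambda$-good for all the valuations, then for every arrival order the expected welfare is at least $(3\lambda^2/8)\,\E\,\OPT$.
\end{theorem}
\begin{proof}
Condition on $a$, $c$, the pair $(f_i,S_i)$, and agent $i$ being active. Let $W\sim Z_\rho$ dominate the other agents' scores, as in Lemma~\ref{lem:dom}. Then $W$, $T$ and $Y_i$ are independent. Another agent can take $j$ only if $W(j)>T(j)$. So agent $i$ receives at least
\[
S_i\setminus\big(\{T>Y_i\}\cup\{W>T\}\big).
\]
Let $R_{a,c}$ be the expected value of this set.

Fix $a$. Take independent vectors $W_c\sim Z_{\sigma\pi_c}$, one for each $c$, independent of $Y_i$. Let $T_c=\max_{c'\ne c}W_{c'}$ and $\overline W=\max_cW_c$. The pair $(W_c,T_c)$ has the law of $(W,T)$ given $c$.

Put $A=S_i\setminus\{\overline W>Y_i\}$. Since $T_c\le\overline W$, we have $R_{a,c}\ge\E f_i(A\setminus\{W_c>T_c\})$. The sets $\{W_c>T_c\}$ are pairwise disjoint, and $A$ does not depend on $c$. Hence
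\[
\sum_c\pi_c^2R_{a,c}\ge\lambda\,\E f_i\big(S_i\setminus\{\overline W>Y_i\}\big).
\]
Here $\overline W\sim Z_{\pi_a/2}$ and $Y_i\sim Z_{(1-\pi_a)/2}$ are independent. Lemma~\ref{lem:split} now gives
\[
\sum_{a,c}\pi_a^2\pi_c^2R_{a,c}\ge\lambda^2f_i(S_i).
\]
The pair $(a,c)$ is drawn with probability $\pi_a\pi_c$, and the agent is then active with probability $1-e^{-\rho}\ge3\pi_a\pi_c/8$. Sum over the agents.
\end{proof}

\begin{theorem}\label{thm:onlinelb}
Let $\ell\ge2$ be an integer and $k=\lceil2\ell(\ell+1)\ln\ell\rceil$. If $\cF$ is minor-closed and $\kappa(\cF)>2\ell k$, then no online algorithm for $\cF$ has ratio better than $\ell/5$.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:hard} with $K=2\ell k$. Part (a) gives $h+1\ge K$, so $h\ge k$. Merge all items after the $k$-th into the first item. The resulting $g'\in\cF$ over $[k]$ has $g'([k])=1$. Every proper subset has value at most $k/K$, and every subset missing the first item has value at most $1/K$.

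The ground set is $[k]\times[\ell]$. There are $\ell^\ell$ groups of $\ell$ agents each. For each group $t$ and each $s\in[k]$, draw an independent uniform permutation $\sigma_{t,s}$ of $[\ell]$. The $s$-th item of agent $u$ in group $t$ is $(s,\sigma_{t,s}(u))$.

Bundles within a group are disjoint. Two bundles from different groups are disjoint with probability at most $e^{-k/\ell}\le\ell^{-2(\ell+1)}$. By a union bound, we can fix the permutations so that any two bundles from different groups intersect.

Each agent independently has its copy of $g'$ with probability $1/\ell$, and otherwise has the zero valuation. With probability at least $1-1/e$, all agents of some group have nonzero valuations. So $\E\,\OPT\ge(1-1/e)\ell$.

Consider an online algorithm, with the agents arriving in any fixed order. Once it gives a complete bundle to an agent with a nonzero valuation, it can give further complete bundles only within that agent's group. The expected number of later nonzero valuations in that group is less than $1$. So complete bundles contribute at most $2$ in expectation.

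Among agents with incomplete bundles, at most $\ell$ hold their first item, and at most $\ell k$ hold any item. Together they contribute at most $\ell k/K+\ell k/K=1$. The ratio is therefore at least $(1-1/e)\ell/3\ge\ell/5$.
\end{proof}

Since $2\ell k=\Theta(\ell^3\log\ell)$, Theorems~\ref{thm:online} and~\ref{thm:onlinelb} with Lemma~\ref{lem:good}(a) prove part 4 of Theorem~\ref{thm:main}. Theorem~\ref{thm:beta} follows from Theorems~\ref{thm:round}, \ref{thm:auction} and~\ref{thm:online} with Lemma~\ref{lem:good}(b).

\section{Remarks}

\subsection{Further Comparative Analysis}

The earlier hierarchies are largely incomparable with each other, but each of them bounds the fragility. Theorem~\ref{thm:gap} shows that this had to happen for any minor-closed class with a bounded integrality gap. Any future minor-closed hierarchy with gap $\gamma$ at some level has fragility at most $4\gamma$ there. It thereby inherits an efficient rounding algorithm, an approximately efficient simple auction, and a prophet inequality.

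The class need not be known to the designer. Take $\pi_a$ proportional to $1/(a\ln^2(a+1))$ for $a\le2m+2$. The normalizing constant is bounded, so \eqref{eq:head} shows that this one vector is $\Omega(1/(\kappa\log^4\kappa))$-good for every valuation of fragility at most $\kappa$. Hence a single auction is optimal up to a factor $\mathrm{polylog}(\kappa)$ for all fully closed classes at once.

The more structured hierarchies keep their own advantages. Supermodular width supports algorithms that use only value queries \cite{CTZ}, and MPH-$k$ supports an $O(k)$ prophet inequality with item prices \cite{DFKL}. Our results give neither of these.

\subsection{Final Remarks and Open Problems}

The characterization is tight up to logarithmic factors in $\kappa$ for rounding, communication and the best simple auction. It is only polynomially tight for online allocation and for the usual first-price auction. The following questions remain.

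\begin{itemize}
\item Is the integrality gap of every minor-closed class $O(\kappa)$?
\item Is there a prophet inequality with ratio $\kappa\cdot\mathrm{polylog}(\kappa)$, or does online arrival cost a polynomial factor for some class?
\item Is random admission necessary, or can Proposition~\ref{prop:sia} be improved to a nearly linear bound?
\item Is there a comparable characterization for algorithms restricted to value queries?
\end{itemize}

\end{document}
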